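\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\B{\mathcal{B}}
\newcommand\Dc{\mathcal{D}}
\newcommand\Pc{\mathcal{P}}
\newcommand\vv{\mathbf{v}}
\newcommand\ep{\varepsilon}
\newcommand\Var{\operatorname{Var}}

\begin{document}

\title[A Khintchine theorem for three commuting actions]{A polynomial Khintchine theorem for three commuting actions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,T_2,T_3$ be commuting measure-preserving actions of an amenable group with no non-trivial finite-dimensional unitary representation. We prove that the mean value of $\mu(E\cap T_1^\gamma E\cap T_1^\gamma T_2^\gamma E\cap T_1^\gamma T_2^\gamma T_3^\gamma E)$ is at least $\mu(E)^{135}$. The group may be uncountable, and no ergodicity is assumed. Polynomial bounds were known for two actions, and they are false for three commuting transformations.

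The method is effective in a finite $D$-quasirandom group $G$. We show that a subset of $G^3$ with no three-dimensional corner has density $O((\log\log D)^{-c})$, and that a subset of $G^2$ with no axis-parallel square has density $O((\log D)^{-c})$. To our knowledge these are the first bounds with a fixed number of logarithms for either pattern in any family of finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Khintchine \cite{Kh} showed that in a measure-preserving system one has $\mu(E\cap T^nE)>\mu(E)^2-\delta$ for a syndetic set of times $n$. The multidimensional Szemer\'edi theorem of Furstenberg and Katznelson \cite{FK} provides simultaneous returns under any number of commuting transformations, but it comes with no comparable estimate. This paper asks when a lower bound that is polynomial in $\mu(E)$ survives.

For commuting actions $T_1,\dots,T_d$ of a group $\Gamma$, the quantity to study is
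\begin{equation}\label{eq:c}
c_E(\gamma)=\mu\big(E\cap T_1^\gamma E\cap T_1^\gamma T_2^\gamma E\cap\dots\cap T_1^\gamma\cdots T_d^\gamma E\big).
\end{equation}
When $\Gamma$ is countable and amenable and $\mu(E)>0$, the averages of $c_E$ have a positive limit. This is due to Bergelson, McCutcheon and Zhang \cite{BMZ} for $d=2$ and to Austin \cite{Au} for all $d$. Zorin-Kranich \cite{ZK} proved convergence for every amenable group. Durcik, Greenfeld, Iseli, Jamneshan and Madrid \cite{DGIJM} proved positivity for uncountable groups when $d=2$. They deduced that, within a uniformly amenable class of groups, the size of the returns is bounded below in terms of $\mu(E)$ alone. Jamneshan and Pan \cite{JP} extended both results to all $d$. These uniform constants come from an ultraproduct argument, which does not give their values.

Polynomial values are known in low complexity. Bergelson, Host and Kra \cite{BHK} treated progressions of length three and four for one ergodic transformation. Chu \cite{Chu} obtained the threshold $\mu(E)^4-\delta$ for two commuting transformations generating an ergodic action, and Chu and Zorin-Kranich \cite{CZK} extended this to amenable groups. For the integers the story ends at $d=2$. Donoso and Sun \cite{DS} constructed, for every $\ell$, an ergodic $\Z^3$-system with $c_E(n)<\mu(E)^\ell$ for all $n\neq0$. Fox, Sah, Sawhney, Stoner and Zhao \cite{FSSSZ} gave a finitary example of the same kind.

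There is a similar boundary in the density problem. Shkredov \cite{Sh} showed that corner-free subsets of $[N]^2$ have density $O((\log\log N)^{-c})$, and a quasipolynomial bound is now known \cite{JLLOS}. Peluse \cite{Pe} treated L-shapes over finite fields. The next patterns are the axis-parallel square and the three-dimensional corner. For these, the bounds we know of come from hypergraph regularity \cite{Go07} or from the density Hales--Jewett theorem (see \cite{She}), and they are not of bounded tower height.

Following Gowers \cite{Go08}, Bergelson and Tao \cite{BT} studied recurrence in groups without low-dimensional representations. In that setting Bergelson, Robertson and Zorin-Kranich \cite{BRZ} proved the bound with exponent $4$ for $d=2$, and Austin \cite{Au2} gave effective results for two-dimensional corners. These are the closest predecessors of our work. We show that for such groups both boundaries can be crossed.

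\subsection{Results}

A discrete group is \emph{minimally almost periodic} if all its finite-dimensional unitary representations are trivial. Amenable examples include the finitary alternating group of any infinite set, the group $\mathrm{SL}_2(\overline{\mathbb F}_p)$, and the finitely generated infinite simple amenable groups of \cite{JM}. As in \cite{DGIJM}, actions are allowed on arbitrary probability algebras. From now on $d=3$ in \eqref{eq:c}.

\begin{theorem}[Polynomial triple recurrence]\label{thm:main}
Let $\Gamma$ be a minimally almost periodic amenable group, and let $T_1,T_2,T_3$ be commuting measure-preserving actions of $\Gamma$ on a probability algebra $(X,\mu)$. Then for every $E\in X$ and every left F\o lner net $(\Phi_\alpha)$,
\[
\lim_\alpha\frac1{|\Phi_\alpha|}\sum_{\gamma\in\Phi_\alpha}c_E(\gamma)\geq\mu(E)^{135}.
\]
\end{theorem}

A set is \emph{syndetic} if finitely many of its left translates cover the group.

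\begin{corollary}\label{cor:synd}
In the setting of Theorem \ref{thm:main}, the set $\{\gamma:c_E(\gamma)>\mu(E)^{135}-\delta\}$ is syndetic for every $\delta>0$.
\end{corollary}

\subsection*{Applications}

Let $m$ be a left invariant finitely additive probability measure on $\Gamma^3$. Applying Corollary \ref{cor:synd} to the probability algebra obtained by completing $m$ gives the following.

\begin{corollary}
Let $\Gamma$ be as in Theorem \ref{thm:main}. For every $A\subset\Gamma^3$ and $\delta>0$, the set of $\gamma$ with
\[
m\big(A\cap(\gamma,1,1)A\cap(\gamma,\gamma,1)A\cap(\gamma,\gamma,\gamma)A\big)>m(A)^{135}-\delta
\]
is syndetic.
\end{corollary}

Our main applications concern finite groups. A finite group $G$ is \emph{$D$-quasirandom} if each of its non-trivial irreducible complex representations has dimension at least $D$. A \emph{corner} and a \emph{square} with side $g\in G$ are, respectively, configurations
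\begin{gather*}
(x_1,x_2,x_3),\quad(gx_1,x_2,x_3),\quad(gx_1,gx_2,x_3),\quad(gx_1,gx_2,gx_3),\\
(x_1,x_2),\quad(gx_1,x_2),\quad(x_1,gx_2),\quad(gx_1,gx_2).
\end{gather*}
In an abelian group a square is a linear image of a corner. In general this is not so, and squares need their own argument. Below, $c,C>0$ are absolute constants and $D\geq16$.

\begin{theorem}[Corners]\label{thm:corners}
Let $G$ be $D$-quasirandom and let $A\subset G^3$ have density $\ep$. For all $g$ outside a set of density at most $CD^{-c}$, the set $A$ contains at least
\[
\big(\ep^{135}-C(\log\log D)^{-1/2}\big)|G|^3
\]
corners with side $g$.
\end{theorem}

\begin{theorem}[Squares]\label{thm:squares}
Let $G$ be $D$-quasirandom and let $A\subset G^2$ have density $\ep$. For all $g$ outside a set of density at most $CD^{-c}$, the set $A$ contains at least
\[
\big(\ep^{12}-C(\log D)^{-1/64}\big)|G|^2
\]
squares with side $g$.
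\end{theorem}

Both theorems hold more generally for commuting measure-preserving actions of $G$; see Remark \ref{rem:actions}. They therefore give explicit constants, for quasirandom groups, in uniformity statements of the type proved in \cite{DGIJM,JP}. Since $\mathrm{SL}_2(\mathbb F_p)$ is $(p-1)/2$-quasirandom, we obtain for instance the following.

\begin{corollary}
Let $G=\mathrm{SL}_2(\mathbb F_p)$ with $p$ large. A subset of $G^3$ with no corner of side $g\neq1$ has density $O((\log\log p)^{-1/270})$. A subset of $G^2$ with no square of side $g\neq1$ has density $O((\log p)^{-1/768})$.
\end{corollary}

\begin{remark}
We have not optimized the exponents. We obtain no new bound for abelian groups, and we do not know whether Theorem \ref{thm:main} has an analogue for every $d$.
\end{remark}

\subsection{Proof methods}

A corner has four points, and each pair of them shares some information. After regularization, the indicator of $E$ at one point becomes a function of the three variables which that point shares with the others. We must then compare two joint laws of these six variables. One arises from a random corner, and the other from a degenerate corner whose four points coincide.

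For two actions there are three such variables, and the two laws agree when the group has no small representations. For three actions they do not agree. In $G^3$, for example, a function of $x_2$ is shared both by the first two points and by the last two. These two variables coincide on a degenerate corner, and they are independent on a random one.

We do not classify such dependencies. We show only that each variable is independent, up to lower order information, of the four variables indexed by the pairs that meet its own pair in one point. This allows us to resample two complementary variables at a time. By H\"older's inequality each round at worst cubes the count, and after three rounds the two laws agree. The independence is proved by the Cauchy--Schwarz inequality. In finite groups one step also uses mixing over conjugacy classes.

Several tools are borrowed. Lemma \ref{lem:holder} is Chu's inequality \cite{Chu}. Section \ref{sec:ergodic} uses Austin's sated extensions and a variant of the relative products of Host and Austin \cite{Host,Au}. The coordinates in Section \ref{sec:finite} are the usual ones for reducing corners to a hypergraph problem (see \cite{So}), and the regularity lemmas are of Frieze--Kannan type \cite{FrK}. Replacing a function by a dual function, as in Proposition \ref{prop:sides}, is the device called stashing in \cite{Ma}.

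\subsection{Organization of the paper}

Section \ref{sec:resample} contains the resampling inequality. Theorem \ref{thm:main} and Corollary \ref{cor:synd} are proved in Section \ref{sec:ergodic}, and Theorems \ref{thm:corners} and \ref{thm:squares} in Section \ref{sec:finite}. These two sections are independent of each other. Appendix \ref{app:count} reduces the ergodic problem to countable groups, and Appendix \ref{app:reg} proves the regularity lemmas.

\subsection{Notation and conventions}

Functions are real-valued, and \emph{$1$-bounded} means bounded by $1$ in absolute value. Actions are extended to functions so that $T^\gamma1_E=1_{T^\gamma E}$. We write $[K]=\{1,\dots,K\}$, and $\E_x$ denotes the average over a finite set.

Put $V=\{0,1,2,3\}$. A \emph{pair} is a two-element subset of $V$. The pairs $02,13$ are the \emph{diagonals}, and $01,12,23,03$ are the \emph{sides}. We write $\bar e=V\setminus e$. A pair $s$ \emph{touches} $e$ if $|s\cap e|=1$. Thus $e$ is touched by the four pairs other than $e$ and $\bar e$.

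\section{A resampling inequality}\label{sec:resample}

Fix a probability space $(X,\mu)$.

\begin{lemma}\label{lem:holder}
Let $f,g_1,\dots,g_r$ be bounded and non-negative, with each $g_j$ positive almost everywhere on $\{f>0\}$. Then
\[
\Big(\int f\Big)^{r+1}\leq\int fg_1\cdots g_r\cdot\prod_{j=1}^r\int_{\{f>0\}}\frac f{g_j}.
\]
In particular, if $0\leq f\leq1$ and $\B_0,\dots,\B_3$ are $\sigma$-subalgebras, then
\begin{equation}\label{eq:chu}
\int\prod_{i\in V}\E(f|\B_i)\geq\Big(\int f\Big)^5.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is H\"older's inequality. For the second, use $\int_{\{f>0\}}f/\E(f|\B_i)\leq1$.
\end{proof}

Suppose that for each pair $e$ we have $\sigma$-subalgebras $\Dc_e\subset\F_e$ and an $\F_e$-measurable map $\xi_e:X\to[K]$. For $v\in[K]$ put
\begin{equation}\label{eq:pr}
p_{e,v}=\E(1_{\{\xi_e=v\}}|\Dc_e),\qquad r_{e,v}=1_{\{\xi_e=v\}}-p_{e,v}.
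\end{equation}
Write $\xi=(\xi_e)_e$, and let $\vv=(v_e)_e$ range over $[K]^6$. Let $\Psi(\vv)=\prod_{i\in V}\Psi_i(\vv)$, where $\Psi_i$ takes values in $[0,1]$ and depends only on $(v_e)_{e\ni i}$.

\begin{proposition}\label{prop:resample}
Let $0<\tau\leq1$. Assume that
\begin{equation}\label{eq:cut}
\Big|\int r_{e,v}\,h\prod_{s\text{ touches }e}\phi_s\Big|\leq\tau^2K^{-5}
\end{equation}
for all $e$ and $v$, all $1$-bounded $\Dc_e$-measurable $h$, and all $1$-bounded $\F_s$-measurable $\phi_s$. When $e$ is a side, it suffices to assume this in the case that $\phi_s$ is $\Dc_s$-measurable for both diagonals $s$. Then
\[
\sum_\vv\Psi(\vv)\int\prod_ep_{e,v_e}\geq\Big(\int\Psi(\xi)\Big)^{27}-65\tau.
\]
\end{proposition}

\begin{proof}
Let the $t_e$ be independent and uniform in $(0,1)$, and put
\[
\tilde\xi_e=\min\{v:p_{e,1}+\dots+p_{e,v}\geq t_e\}.
\]
For fixed $t_e$ this map is $\Dc_e$-measurable. At a fixed point of $X$ it equals $v$ with probability $p_{e,v}$.

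We replace the $\xi_e$ by the $\tilde\xi_e$ in three rounds: first for $02,13$, then for $01,23$, and then for $12,03$. Let $I_j$ be the integral of $\Psi$ after $j$ rounds, averaged over the $t_e$. Then $I_0=\int\Psi(\xi)$, and $I_3$ is the left side of the desired inequality. We claim that
\begin{equation}\label{eq:round}
I_{j+1}\geq I_j^3-5\tau.
\end{equation}
The cube is increasing and $3$-Lipschitz on $[0,1]$, so \eqref{eq:round} gives $I_3\geq I_0^{27}-5\tau(1+3+9)$, as required.

Fix the parameters of the earlier rounds. Let $e,\bar e$ be the pairs of the present round, and let $\zeta:X\to[K]^4$ record the current values of the other four variables. The current integrand is $PQ$, where
\[
P=\prod_{i\in e}\Psi_i=P(\xi_e,\zeta),\qquad Q=\prod_{i\in\bar e}\Psi_i=Q(\xi_{\bar e},\zeta).
\]
Resampling and averaging over $t_e,t_{\bar e}$ turns it into $\bar P\bar Q$, where
\[
\bar P=\sum_vp_{e,v}P(v,\zeta),\qquad\bar Q=\sum_vp_{\bar e,v}Q(v,\zeta).
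\]
Let $H=\tau/(\bar P+\tau)$. On the set $\{\zeta=z\}$ it agrees with a $1$-bounded $\Dc_e$-measurable function $h_z$. Hence
\[
\int(P-\bar P)H=\sum_{v,z}P(v,z)\int r_{e,v}\,h_z\,1_{\{\zeta=z\}}.
\]
There are $K^5$ terms, and \eqref{eq:cut} applies to each, because the diagonals are resampled first. So $\int PH\leq\int\bar PH+\tau^2\leq\tau+\tau^2$, that is,
\[
\int\frac P{\bar P+\tau}\leq1+\tau.
\]
The same holds for $Q$. Lemma \ref{lem:holder} with $f=PQ$ now gives
\[
\Big(\int PQ\Big)^3\leq(1+\tau)^2\int(\bar P+\tau)(\bar Q+\tau)\leq(1+\tau)^2\Big(\int\bar P\bar Q+3\tau\Big).
\]
Thus $\int\bar P\bar Q\geq(\int PQ)^3-5\tau$. Averaging over the earlier parameters and using Jensen's inequality proves \eqref{eq:round}.
\end{proof}

\section{Triple recurrence for minimally almost periodic groups}\label{sec:ergodic}

By Appendix \ref{app:count}, we may assume that $\Gamma$ is countable and that $X$ is a standard probability space. A \emph{system} is such a space with three commuting actions, that is, with an action $T$ of $\Gamma^3$. Fix a two-sided invariant mean on $\Gamma$, written $m_\gamma$. By the same appendix, the limit in Theorem \ref{thm:main} equals $m_\gamma c_E(\gamma)$.

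\subsection{Invariant algebras and sated systems}

For $i<j$ in $V$ put $T_{ij}^\gamma=T_{ji}^\gamma=T_{i+1}^\gamma\cdots T_j^\gamma$, and put $T_{00}^\gamma=\mathrm{id}$. For $J\subset V$, let $\F_J$ be the $\sigma$-algebra of sets invariant under $T_{ij}$ for all distinct $i,j\in J$. Define
\[
\B_i=\bigvee_{e\ni i}\F_e,\qquad\Dc_e=\bigvee_{k\notin e}\F_{e\cup\{k\}},\qquad
\Lambda(f_0,f_1,f_2,f_3)=m_\gamma\int\prod_{i\in V}T_{0i}^\gamma f_i .
\]
If $\phi$ is $\F_{ij}$-measurable, then $T_{0i}^\gamma\phi=T_{0j}^\gamma\phi$. So a factor $\phi$ can be moved between the arguments $i$ and $j$ of $\Lambda$. Given bounded $\F_e$-measurable functions $\phi_e$, we may therefore define $\Lambda[(\phi_e)_e]$ by placing each $\phi_e$ in either argument belonging to $e$.

The algebras $\B_i$ and $\Dc_e$ are functorial: the algebra of a system lifts into the corresponding algebra of any extension. By \cite[Corollary 3.6]{Au}, every system has an extension $X$ which is \emph{sated} for all of them. This means that if $f\in L^2(X)$ has zero conditional expectation on one of these algebras of $X$, then its lift has zero conditional expectation on the corresponding algebra of every extension of $X$. Passing to an extension does not change $c_E$, so we assume that $X$ is sated.

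We will often use the following consequence of the mean ergodic theorem. If $b$ is $1$-bounded and $\F_{ij}$-measurable, then
\begin{equation}\label{eq:cs}
\Big|\int fb\Big|^2\leq\|\E(f|\F_{ij})\|_2^2=m_\gamma\int f\cdot T_{ij}^\gamma f.
\end{equation}

\begin{lemma}\label{lem:basic}
The following statements hold in every system.
\begin{itemize}
\item[(a)] Let $i,j,l$ be distinct. Then $\F_{ij}\cap\F_{il}=\F_{ijl}$. If $f$ is $\F_{ij}$-measurable, then $\E(f|\F_{il})$ is $\F_{ijl}$-measurable.
\item[(b)] Suppose that the invariant $\sigma$-algebras of two $\Gamma$-actions are identified with a common algebra $\mathcal I$. Then the invariant algebra of their relative product over $\mathcal I$ is $\mathcal I$.
\item[(c)] If $f,a,b$ are bounded and measurable for $\F_{13},\F_{12},\F_{23}$ respectively, then
\[
\int fab=\int\E(f|\F_{123})\,\E(a|\F_{123})\,\E(b|\F_{123}).
\]
\end{itemize}
\end{lemma}

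\begin{proof}
(a) Among $T_{ij},T_{il},T_{jl}$, two actions $S,S'$ commute and the third is their product $SS'$. This gives the first claim. If $T_{ij}=SS'$, it normalizes $S$ and $S'$, and so it commutes with the projections onto their invariant functions. If $T_{ij}=S$, then $(SS')^\gamma f=(S')^\gamma f$. So $f$ has the same projection onto the invariant functions of $SS'$ and of $S'$, and this projection is $S$-invariant.

(b) Since $\Gamma$ has no non-trivial finite-dimensional representations, every ergodic action is weakly mixing. So a product of two ergodic actions is ergodic. Apply this to the ergodic components.

(c) As $T_2$ and $T_3$ commute, $\F_{12}$ and $\F_{23}$ are relatively independent over $\F_{123}$. The action $T_{13}$ preserves each of them, and in each its invariant algebra is $\F_{123}$. By (b), $\E(ab|\F_{13})=\E(a|\F_{123})\E(b|\F_{123})$.
\end{proof}

\begin{lemma}\label{lem:ext}
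Let $i\in V$ and let $f_0,\dots,f_3$ be bounded. There are an extension $Y$ of $X$ and bounded $\F_{ij}(Y)$-measurable functions $F_j$, $j\neq i$, such that
\[
\Lambda(f_0,f_1,f_2,f_3)=\int_Yf_i\prod_{j\neq i}F_j.
\]
If $f_j=1$, then $F_j=1$.
\end{lemma}

\begin{proof}
Consider the algebra of bounded maps $F:\Gamma\to L^\infty(X)$, with the state $F\mapsto m_\gamma\int F(\gamma)$. Let $h=(h_1,h_2,h_3)\in\Gamma^3$ act by
\[
(hF)(\gamma)=T^hF(h_{i+1}^{-1}\gamma h_i),\qquad\text{where }h_0=h_4=1.
\]
This action preserves the state, and the constant maps form an equivariant copy of $L^\infty(X)$. Put $F_j(\gamma)=T_{ij}^\gamma f_j$ for $j>i$, and $F_j(\gamma)=T_{ij}^{\gamma^{-1}}f_j$ for $j<i$. Then $F_j$ is $T_{ij}$-invariant, and the state takes the value $\Lambda(f_0,\dots,f_3)$ on $f_i\prod_jF_j$. For $Y$, take the spectrum of a separable invariant $C^*$-subalgebra containing the $F_j$ and an $L^2$-dense subset of $L^\infty(X)$.
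\end{proof}

By satedness, $\Lambda$ vanishes whenever $\E(f_i|\B_i)=0$ for some $i$. Hence
\begin{equation}\label{eq:char}
\Lambda(f_0,\dots,f_3)=\Lambda\big(\E(f_0|\B_0),\dots,\E(f_3|\B_3)\big).
\end{equation}

\subsection{Relative independence}

\begin{lemma}\label{lem:box}
Write $V=\{i,j,k,l\}$ with $|i-k|=1$, put $e=\{i,j\}$, and let $n\in e$. Let $\phi$ be bounded and $\F_e$-measurable, with $\E(\phi|\Dc_e)=0$.
\begin{itemize}
\item[(a)] On the relative product $Z=X\times_{\F_{ik}}X$, the function $\phi\otimes\phi$ is orthogonal to the functions invariant under the diagonal action of $T_{nl}$.
\item[(b)] In every extension $Y$ of $X$, the function $\phi$ is orthogonal to $L^2(\F_{ik}(Y)\vee\F_{nl}(Y))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $T_{ik}=T_s$, where $s=\max(i,k)$. Let $s'$ be the other element of $\{k,k+1\}$. For $h\in\Gamma^3$, let $h'$ be obtained by replacing $h_s$ with $h_{s'}$, where again $h_0=h_4=1$. Let $h$ act on $Z$ by $T^h\times T^{h'}$. This differs from the diagonal action by an element of $T_s$ in the second coordinate, so it preserves the measure. It makes $Z$ an extension of $X$ through the first coordinate.

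In this system $T_{ik}$ acts trivially on the second coordinate. The actions $T_{ij},T_{il},T_{jl}$ are the diagonal ones, because their elements satisfy $h_k=h_{k+1}$. Hence $1\otimes\phi$ is $\F_{ijk}(Z)$-measurable. By Lemma \ref{lem:basic}(a), the function $u=\E(\phi\otimes\phi|\F_{nl}(Z))$ is $\F_{ijl}(Z)$-measurable. So $(1\otimes\phi)u$ is $\Dc_e(Z)$-measurable, and satedness gives
\[
\|u\|_2^2=\int_Z(\phi\otimes1)(1\otimes\phi)u=0.
\]

(b) Let $a,b$ be $1$-bounded and measurable for $\F_{ik}(Y)$ and $\F_{nl}(Y)$. Since $T_{nl}$ normalizes $T_s$, the function $a\cdot T_{nl}^\gamma a$ is $\F_{ik}(Y)$-measurable. By \eqref{eq:cs} and the Cauchy--Schwarz inequality,
\[
\Big|\int_Y\phi ab\Big|^4\leq m_\gamma\|\E(\phi\cdot T_{nl}^\gamma\phi|\F_{ik})\|_2^2=m_\gamma\int_Z(\phi\otimes\phi)\cdot T_{nl}^\gamma(\phi\otimes\phi).
\]
The conditional expectation here is the same in $Y$ as in $X$. The right side is zero by (a).
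\end{proof}

\begin{proposition}\label{prop:indep}
Let $\phi_s$ be bounded and $\F_s$-measurable for each pair $s$, and suppose that $\E(\phi_e|\Dc_e)=0$ for some pair $e$.
\begin{itemize}
\item[(a)] We have $\Lambda[(\phi_s)_s]=0$.
\item[(b)] If $e$ is a diagonal, then $\int\phi_e\prod_{s\text{ touches }e}\phi_s=0$.
\item[(c)] The conclusion of \textup{(b)} also holds if $e$ is a side and $\phi_s$ is $\Dc_s$-measurable for both diagonals $s$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Label $V$ as in Lemma \ref{lem:box}. Every pair other than $e$ contains $k$ or $l$. Place the corresponding functions in the arguments $k$ and $l$, and place $\phi_e$ in the argument $i$. Now apply Lemma \ref{lem:ext}, and then Lemma \ref{lem:box}(b) with $n=i$.

(c) The two sides touching $e$ are either $01,23$ or $12,03$. In both cases we can label them $ik$ and $jl$ with $|i-k|=1$ and $e=\{i,j\}$. Every three-element subset of $V$ contains one of these two sides. So $\F_{ik}\vee\F_{jl}$ contains every $\Dc_s$, and Lemma \ref{lem:box}(b) with $n=j$ applies.

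(b) By the symmetry that exchanges $T_1$ and $T_3$, we may assume $e=13$. We may also assume that all functions are $1$-bounded. Write $\phi=\phi_{13}$ and $I=\int\phi\,\phi_{01}\phi_{12}\phi_{23}\phi_{03}$.

Apply \eqref{eq:cs} to remove $\phi_{03}$, and then again to remove the $\F_{01}$-measurable factor. The algebras $\F_{01},\F_{12},\F_{23}$ are invariant under all of $\Gamma^3$, and $T_{03}^\gamma\phi=T_1^\gamma\phi$. With $\phi_\gamma=\phi\cdot T_1^\gamma\phi$, we obtain
\[
I^4\leq m_\gamma m_\delta\Big|\int(\phi_\gamma\cdot T_1^\delta\phi_\gamma)\,a_{\gamma,\delta}\,b_{\gamma,\delta}\Big|,
\]
where $a_{\gamma,\delta}$ and $b_{\gamma,\delta}$ are $1$-bounded and measurable for $\F_{12}$ and $\F_{23}$. The function $\phi_\gamma\cdot T_1^\delta\phi_\gamma$ is $\F_{13}$-measurable. Lemma \ref{lem:basic}(c) and the inclusion $\F_{123}\subset\F_{23}$ therefore give
\[
I^8\leq m_\gamma m_\delta\|\E(\phi_\gamma\cdot T_1^\delta\phi_\gamma|\F_{23})\|_2^2.
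\]
Let $Z=X\times_{\F_{23}}X$ with the diagonal action of $T_1$. Let $\mathcal I$ be its invariant algebra, and put $\psi=\phi\otimes\phi$. By the mean ergodic theorem in $\delta$, the last expression equals
\[
m_\gamma\|\E(\psi\cdot T_1^\gamma\psi|\mathcal I)\|_2^2.
\]
This is the squared norm of the invariant part of $\psi\otimes\psi$ in $Z\times_{\mathcal I}Z$. By Lemma \ref{lem:basic}(b), it equals $\int\E(\psi|\mathcal I)^4$. Finally $\E(\psi|\mathcal I)=0$, by Lemma \ref{lem:box}(a) with $(i,j,k,l)=(3,1,2,0)$ and $n=1$.
\end{proof}

\begin{lemma}\label{lem:unary}
If $p_e$ is bounded and $\Dc_e$-measurable for each pair $e$, then $\Lambda[(p_e)_e]=\int\prod_ep_e$.
\end{lemma}

\begin{proof}
Approximate each $p_e$ boundedly in $L^2$ by sums of products. It then suffices to prove that
\[
\Lambda(u_1u_2u_3,u_0,1,1)=\int u_0u_1u_2u_3
\]
whenever $u_r$ is bounded and $\F_{V\setminus\{r\}}$-measurable. Put $\bar u_r=\E(u_r|\F_V)$.

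Apply Lemma \ref{lem:basic}(c) with $f=u_2$, $a=u_3$ and $b=u_0u_1$. Since $u_2,u_3$ are $T_1$-invariant, their conditional expectations on $\F_{123}$ are $\bar u_2,\bar u_3$. So the right side equals $\int u_0u_1\bar u_2\bar u_3$. By Lemma \ref{lem:basic}(a) and the $T_3$-invariance of $u_1$, we have $\E(u_1|\F_{12})=\bar u_1$. The other three factors are $\F_{12}$-measurable. Hence
\[
\int u_0u_1u_2u_3=\int u_0\bar u_1\bar u_2\bar u_3=\int\bar u_0\bar u_1\bar u_2\bar u_3.
\]
The left side is $\int\E(u_0|\F_{01})u_1u_2u_3=\int\bar u_0u_1u_2u_3$. It has the same value, by the identity just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\eta>0$. Choose $K$ and $\F_e$-measurable maps $\xi_e:X\to[K]$ such that each
\[
F_i=\E(1_E\,|\,\xi_e:e\ni i)
\]
is within $\eta$ of $\E(1_E|\B_i)$ in $L^2$. Write $F_i=\Psi_i(\xi)$ and $\Psi=\prod_i\Psi_i$, and use the notation \eqref{eq:pr}. By \eqref{eq:char},
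\[
m_\gamma c_E(\gamma)+4\eta\geq\Lambda(F_0,\dots,F_3)=\sum_\vv\Psi(\vv)\,\Lambda[(1_{\{\xi_e=v_e\}})_e].
\]
By Proposition \ref{prop:indep}(a), we may replace each indicator by $p_{e,v_e}$. By Lemma \ref{lem:unary}, the sum then equals $\sum_\vv\Psi(\vv)\int\prod_ep_{e,v_e}$.

Proposition \ref{prop:indep}(b),(c), applied to $\phi_e=r_{e,v}h$, shows that the integrals in \eqref{eq:cut} vanish in all the required cases. So Proposition \ref{prop:resample} applies with every $\tau>0$. Together with \eqref{eq:chu}, it gives
\[
m_\gamma c_E(\gamma)+4\eta\geq\Big(\int F_0F_1F_2F_3\Big)^{27}\geq\mu(E)^{135}.
\]
Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:synd}]
By Theorem \ref{thm:main} and \eqref{eq:unif}, there is a finite set $\Phi$ such that every translate $\Phi\gamma_0$ meets the set in question. Its left translates by $\Phi^{-1}$ therefore cover $\Gamma$.
\end{proof}

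\section{Corners and squares in quasirandom groups}\label{sec:finite}

Let $G$ be a $D$-quasirandom finite group. Let $\lambda$ be the uniform measure on $G^V$, and let $\sigma$ be the uniform measure on
\[
\Sigma=\{y\in G^V:y_0y_1y_2y_3=1\}.
\]
Any three coordinates have the same joint law under $\sigma$ as under $\lambda$. In this section $\F_e$ is the algebra generated by the two coordinates $y_k$ with $k\notin e$. A function denoted $\phi_e$ is $1$-bounded and depends only on these two coordinates.

\subsection{Box norms and quasirandomness}

For a function $\phi$ of $r$ variables, define
\[
\|\phi\|_\square^{2^r}=\E\prod_{\omega\in\{0,1\}^r}\phi(x_1^{\omega_1},\dots,x_r^{\omega_r}).
\]
We use two standard facts. If each $c_j$ is $1$-bounded and independent of $x_j$, then $|\E\phi\prod_jc_j|\leq\|\phi\|_\square$. If $r=2$ and $\phi$ is $1$-bounded, then there are $\pm1$-valued $u,u'$ with
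\begin{equation}\label{eq:inv}
|\E\,\phi(x_1,x_2)u(x_1)u'(x_2)|\geq\|\phi\|_\square^4.
\end{equation}
Write $\Delta_hf(x)=f(x)f(hx)$.

\begin{lemma}\label{lem:quasi}
Let $f,f'$ be $1$-bounded functions on $G$.
\begin{itemize}
\item[(a)] We have $\E_g\big(\E_xf(x)f'(gx)-\E f\,\E f'\big)^2\leq\|f\|_2^2\|f'\|_2^2/D$, and likewise with $xg$ in place of $gx$. In particular, $\E_h(\E\Delta_hf)^2\leq(\E f)^4+1/D$.
\item[(b)] We have $\|f(a_1\cdots a_r)\|_\square^{2^r}\leq(\E f)^2+(r-1)/D$.
\item[(c)] We have $|\sigma(U)-\lambda(U)|\leq D^{-1/2}$ for every product set $U=U_0\times\dots\times U_3$.
\item[(d)] Let $\pi$ be a unitary representation of $G$, let $\Pi$ be the projection onto its invariant vectors, and let $C_h=\E_z\pi(z^{-1}hz)$. If $\|v\|\leq1$, then $\E_h\|C_hv\|\leq\|\Pi v\|+1/D$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the standard consequence of Schur orthogonality; see \cite{Go08,BT}. In (b), the case $r=1$ is trivial. For $r>1$ the left side equals $\E_h\|(\Delta_hf)(a_2\cdots a_r)\|_\square^{2^{r-1}}$, so we conclude by induction and (a).

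For (c), fix $y_2$ and apply (a) to $1_{U_1}$ and $t\mapsto1_{U_3}((ty_2)^{-1})$, with $g=y_0$. For (d), note that $C_h$ acts on the $\rho$-isotypic component by the scalar $\chi_\rho(h)/\dim\rho$, and that $\E_h|\chi_\rho(h)|^2=1$.
\end{proof}

\subsection{Two estimates on $\Sigma$}

The first estimate allows all six functions to be present.

\begin{proposition}\label{prop:diag}
If $e$ is a diagonal, then
\[
\Big|\E_\sigma\prod_s\phi_s\Big|^{32}\leq\|\phi_e\|_\square^4+4D^{-1/2}.
\]
\end{proposition}

\begin{proof}
The set $\Sigma$ is invariant under cyclic permutations of the coordinates. So we may assume $e=02$, and we write $\phi_{02}=\beta(y_1,y_3)$. Parametrize $\Sigma$ by $y_i=x_i^{-1}x_{i+1}$, with indices modulo $4$ and with $x\in G^V$ uniform. Then $\phi_{01},\phi_{12},\phi_{23},\phi_{03}$ are independent of $x_1,x_2,x_3,x_0$ respectively. The function $\phi_{13}$ is invariant under $(x_2,x_3)\mapsto(hx_2,hx_3)$.

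Average over this symmetry, and remove $\phi_{13}$ by the Cauchy--Schwarz inequality. For fixed $h$, each side function is multiplied by a translate that omits the same variable. Hence
\begin{equation}\label{eq:Bh}
\Big|\E_\sigma\prod_s\phi_s\Big|^{32}\leq\E_h\|B_h\|_\square^{16},
\end{equation}
where
\[
B_h(x)=\beta(x_1^{-1}x_2,\,x_3^{-1}x_0)\,\beta(x_1^{-1}hx_2,\,x_3^{-1}h^{-1}x_0).
\]
Expand the box norm in $x_1$ and $x_2$, and fix $x_1^0,x_1^1,x_2^0,x_2^1$. Put
\[
R(w)=\prod_{i,j\in\{0,1\}}\beta\big((x_1^i)^{-1}x_2^j,w\big),\qquad
R_h(w)=\prod_{i,j\in\{0,1\}}\beta\big((x_1^i)^{-1}hx_2^j,w\big).
\]
It is important that $R$ does not depend on $h$. The remaining average is
\[
N_h=\E_{z,z'}\Big(\E_xR(z^{-1}x)R(z'^{-1}x)R_h(z^{-1}h^{-1}x)R_h(z'^{-1}h^{-1}x)\Big)^2.
\]
Substitute $k=z'^{-1}z$ and $w=z^{-1}x$. With $L$ the left regular representation, we get
\[
N_h=\E_k\E_z\big\langle\Delta_kR,\;L(z^{-1}hz)\Delta_kR_h\big\rangle^2.
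\]
Take $\pi=L\otimes L$ and $v_k=\Delta_kR\otimes\Delta_kR$. The average over $z$ equals $\langle v_k,C_h(\Delta_kR_h\otimes\Delta_kR_h)\rangle$, which is at most $\|C_{h^{-1}}v_k\|$. By Lemma \ref{lem:quasi}(a),
\[
\|\Pi v_k\|^2=\E_g\langle L(g)\Delta_kR,\Delta_kR\rangle^2\leq(\E\Delta_kR)^4+1/D.
\]
So Lemma \ref{lem:quasi}(d), followed by (a), gives
\[
\E_hN_h\leq\E_k(\E\Delta_kR)^2+D^{-1/2}+D^{-1}\leq(\E R)^2+3D^{-1/2}.
\]
It remains to average over the four fixed variables. Put $f_{w,w'}=\beta(\cdot,w)\beta(\cdot,w')$. By Lemma \ref{lem:quasi}(b), the average of $(\E R)^2$ is
\[
\E_{w,w'}\|f_{w,w'}(x_1^{-1}x_2)\|_\square^4\leq\E_{w,w'}(\E f_{w,w'})^2+1/D=\|\beta\|_\square^4+1/D.
\]
Together with \eqref{eq:Bh}, this proves the proposition.
\end{proof}

No such bound holds for a side, since for instance $y_0y_1=(y_2y_3)^{-1}$ on $\Sigma$. It does hold once the opposite function is omitted.

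\begin{proposition}\label{prop:sides}
For every pair $e$,
\[
\Big|\E_\sigma\,\phi_e\prod_{s\text{ touches }e}\phi_s\Big|^{4096}\leq\|\phi_e\|_\square+260D^{-1/2}.
\]
\end{proposition}

\begin{proof}
For diagonals this follows from Proposition \ref{prop:diag}. By cyclic symmetry we may now assume $e=23$, so that $\phi_e$ depends on $(y_0,y_1)$. Denote the average by $I$.

Let $\beta(y_1,y_3)$ be the conditional expectation, given $(y_1,y_3)$, of the product of the four functions other than $\phi_{02}$. Replacing $\phi_{02}$ by $\beta$ changes the average to $\|\beta\|_2^2\geq I^2$. So Proposition \ref{prop:diag} gives $\|\beta\|_\square^4\geq I^{64}-4D^{-1/2}$. By \eqref{eq:inv}, we can replace $\phi_{02}$ by a $1$-bounded product $u_1(y_1)u_3(y_3)$ so that the new average $I'$ satisfies
\[
|I'|\geq I^{64}-4D^{-1/2}.
\]
In the same way we replace $\phi_{13}$ by a product $u_0(y_0)u_2(y_2)$, obtaining an average $I''$ with $|I''|\geq(I')^{64}-4D^{-1/2}$. Since $t\mapsto t^{64}$ is $64$-Lipschitz on $[0,1]$, it follows that $I^{4096}\leq|I''|+260D^{-1/2}$.

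Absorbing the $u_i$ into the two remaining side functions, we have
\[
I''=\E_\sigma\,\phi_e(y_0,y_1)\,a(y_1,y_2)\,b(y_3,y_0)
\]
with $a,b$ both $1$-bounded. The variables $y_0$, $y_1$ and $t=y_1y_2$ are independent and uniform. For fixed $t$, the function $a$ depends only on $y_1$, and $b$ depends only on $y_0$. Hence $|I''|\leq\|\phi_e\|_\square$.
\end{proof}

\subsection{Corners}

\begin{proof}[Proof of Theorem \ref{thm:corners}]
Identify $\Sigma$ with $G^3$ through $y\mapsto(y_0,y_0y_1,y_0y_1y_2)$. For $a\in G^V$, let $P_i(a)$ be the unique point of $\Sigma$ that agrees with $a$ outside the coordinate $i$. Then $P_0(a),\dots,P_3(a)$ form the corner with first point
\[
\big((a_1a_2a_3)^{-1},(a_2a_3)^{-1},a_3^{-1}\big)
\]
and side $g=a_0a_1a_2a_3$. Every corner arises exactly once in this way.

Put $f_i=1_A\circ P_i$. This function is independent of $a_i$, and it equals $1_A$ on $\Sigma$. Let $c(g)|G|^3$ be the number of corners in $A$ with side $g$. We claim that
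\begin{equation}\label{eq:meanvar}
\E_gc(g)\geq\ep^{135}-C(\log\log D)^{-1/2},\qquad\Var(c)\leq(3/D)^{1/16}.
\end{equation}
The theorem then follows from Chebyshev's inequality.

For the variance, put $\rho=c-\E c$. Then $\Var(c)=\E_\lambda\,\rho(a_0a_1a_2a_3)\prod_if_i(a)$. This is at most the box norm of $\rho(a_0a_1a_2a_3)$, which is bounded by Lemma \ref{lem:quasi}(b).

For the mean, let $0<\eta\leq1/2$. Lemma \ref{lem:reg}(a) provides $\F_e$-measurable maps $\xi_e$ into $[K]$, with $K\leq2^{4/\eta^2}$. Put $F_i=\E_\lambda(f_i\,|\,\xi_e:e\ni i)$, and write $\prod_iF_i=\Psi(\xi)$.

If $a_i$ is fixed and $j\neq i$, then $f_j$ and $F_j$ become $\F_{ij}$-measurable. So Lemma \ref{lem:reg}(a) lets us replace the $f_i$ by the $F_i$ one at a time, which gives
\begin{equation}\label{eq:one}
\E_gc(g)=\E_\lambda\prod_if_i\geq\E_\lambda\Psi(\xi)-4\eta.
\end{equation}
On $\Sigma$ we have $F_i=\E_\sigma(1_A\,|\,\xi_e:e\ni i)$. Hence \eqref{eq:chu} gives
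\begin{equation}\label{eq:two}
\E_\sigma\Psi(\xi)\geq\ep^5.
\end{equation}

Put $\theta=(\eta/K)^{30000}$, and apply Lemma \ref{lem:reg}(b) to the functions $1_{\{\xi_e=v\}}$. We get a partition $\Pc$ of $G$ into $M\leq4^{6/\theta^8}$ cells. Let $\Dc_e$ be generated by the cells of the coordinates $y_k$, $k\notin e$, and use the notation \eqref{eq:pr}. The functions $p_{e,v}$ are the same for $\lambda$ and for $\sigma$. We have $\|r_{e,v}h\|_\square\leq\theta$ for every $1$-bounded $\Dc_e$-measurable $h$. Assume that
\begin{equation}\label{eq:D}
260D^{-1/2}\leq\theta,\qquad M^4D^{-1/2}\leq\eta.
\end{equation}

Define $w=\sum_\vv\Psi(\vv)\prod_ep_{e,v_e}$, which takes values in $[0,1]$. When the two coordinates in $e$ are fixed, a function $\phi_s$ with $s\neq e$ depends on at most one of the other two coordinates. So under $\lambda$, replacing one indicator $1_{\{\xi_e=v_e\}}$ by $p_{e,v_e}$ in such a product costs at most $\theta$. Therefore
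\[
|\E_\lambda\Psi(\xi)-\E_\lambda w|\leq6K^6\theta\leq6\eta.
\]
The function $w$ is constant on products of cells. By Lemma \ref{lem:quasi}(c) and \eqref{eq:D},
\[
|\E_\lambda w-\E_\sigma w|\leq\eta.
\]
By Proposition \ref{prop:sides}, the left side of \eqref{eq:cut} on $(\Sigma,\sigma)$ is at most $(2\theta)^{1/4096}\leq\eta^2K^{-5}$. So Proposition \ref{prop:resample} with $\tau=\eta$, together with \eqref{eq:two}, gives
\[
\E_\sigma w\geq\ep^{135}-65\eta.
\]
Combining these estimates with \eqref{eq:one}, we obtain $\E_gc(g)\geq\ep^{135}-76\eta$.

Finally, $\log(1/\theta)=O(\eta^{-2})$. So \eqref{eq:D} holds for $\eta=C_0(\log\log D)^{-1/2}$, where $C_0$ is a large absolute constant. If this number exceeds $1/2$, the first inequality in \eqref{eq:meanvar} is trivial.
\end{proof}

\subsection{Squares}

\begin{proof}[Proof of Theorem \ref{thm:squares}]
Let $f=1_A$, and let $c(g)|G|^2$ be the number of squares in $A$ with side $g$. The map
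\[
(g,x_1,x_2)\mapsto y=\big(gx_1,\;x_1^{-1},\;x_2,\;(gx_2)^{-1}\big)
\]
is a bijection from $G^3$ onto $\Sigma$, and $g=y_0y_1$. In these coordinates $f(x_1,x_2)$ and $f(gx_1,gx_2)$ are functions $\phi_{03}$ and $\phi_{12}$. The other two corners of the square give the diagonal functions $\phi_{13}=f(gx_1,x_2)$ and $\phi_{02}=f(x_1,gx_2)$.

Put $\rho=c-\E c$. Proposition \ref{prop:sides} with $\phi_{23}=\rho(y_0y_1)$, together with Lemma \ref{lem:quasi}(b), gives
\[
\Var(c)^{4096}\leq D^{-1/4}+260D^{-1/2}.
\]
It remains to bound the mean from below.

Take $\theta=C_0(\log D)^{-1/8}$, with $C_0$ a large absolute constant. Lemma \ref{lem:reg}(b) gives a partition $\Pc$ into $M\leq D^{1/4}$ cells such that $\tilde f=\E(f|\Pc\times\Pc)$ satisfies $\|f-\tilde f\|_\square\leq\theta$. By Proposition \ref{prop:diag}, replacing $f$ by $\tilde f$ in both diagonal functions changes $\E_gc(g)$ by $O((\log D)^{-1/64})$. With $x=x_1$, $x'=gx_1$ and $t=x_1^{-1}x_2$, the resulting average is
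\[
S=\E_{t,x,x'}\,f(x,xt)\,f(x',x't)\,\tilde f(x',xt)\,\tilde f(x,x't).
\]

For cells $U,Z$, let $\nu_{UZ}$ be the product of their densities, and define
\[
B_t(U,Z)=\E_xf(x,xt)1_U(x)1_Z(xt),\qquad W_t(U,Z)=\min\{1,\,B_t(U,Z)/\nu_{UZ}\}.
\]
Put $\bar W=\E_tW_t$. Then $B_t(U,Z)\geq\nu_{UZ}W_t(U,Z)$, and $\tilde f\geq\bar W(U,Z)$ on $U\times Z$. Choose cells $U,U',Z,Z'$ independently, with probabilities equal to their densities. We get
\[
S\geq\E\,W_t(U,Z)\,W_t(U',Z')\,\bar W(U',Z)\,\bar W(U,Z').
\]
Let $H=W_t(U,Z)W_t(U',Z')W_t(U',Z)W_t(U,Z')$. By the Cauchy--Schwarz and Jensen inequalities, $\E H\geq(\E\bar W)^4$. The quotients $H/\bar W(U',Z)$ and $H/\bar W(U,Z')$, taken on $\{H>0\}$, have expectation at most $1$. So Lemma \ref{lem:holder} gives
\[
S\geq(\E H)^3\geq(\E\bar W)^{12}.
\]
Finally,
\[
0\leq B_t(U,Z)-\nu_{UZ}W_t(U,Z)\leq|\E_x1_U(x)1_Z(xt)-\nu_{UZ}|.
\]
By Lemma \ref{lem:quasi}(a), the right side has average over $t$ at most $(\nu_{UZ}/D)^{1/2}$. Summing over $U$ and $Z$ gives $\E\bar W\geq\ep-MD^{-1/2}\geq\ep-D^{-1/4}$. Thus $\E_gc(g)\geq\ep^{12}-O((\log D)^{-1/64})$, and Chebyshev's inequality completes the proof.
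\end{proof}

\begin{remark}\label{rem:actions}
Let $T_1,T_2,T_3$ be commuting measure-preserving actions of $G$ on $(X,\mu)$, and let $\mu(E)=\ep$. For $\omega\in X$ put
\[
A_\omega=\{x\in G^3:T_1^{x_1}T_2^{x_2}T_3^{x_3}\omega\in E\}.
\]
The average density of $A_\omega$ is $\ep$, and $c_E(g^{-1})$ is the average density of corners with side $g$ in $A_\omega$. By convexity, both inequalities in \eqref{eq:meanvar} hold for $c_E$. So the conclusion of Theorem \ref{thm:corners} holds for $c_E$, uniformly over all actions. In the same way, the conclusion of Theorem \ref{thm:squares} holds for $\mu(E\cap T_1^gE\cap T_2^gE\cap T_1^gT_2^gE)$.
\end{remark}

\appendix

\section{Reduction to countable groups}\label{app:count}

By \cite[Theorem 1.1]{ZK}, for commuting actions $S_1,S_2,S_3$ of any amenable group, the averages of $\prod_if_i\circ S_1^\gamma\cdots S_i^\gamma$ converge in $L^2$ along every left F\o lner net, and the limit does not depend on the net. This applies to probability algebras through their concrete models; see \cite[\S2]{DGIJM}.

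Apply $(T_1^\gamma T_2^\gamma T_3^\gamma)^{-1}$ to the intersection in \eqref{eq:c}, and take $(S_1,S_2,S_3)=(T_3,T_2,T_1)$. We see that the averages of $c_E$ converge to the same number $L$ along every left F\o lner net. If $(\Phi_\alpha)$ is such a net, then so is $(\Phi_\alpha\gamma_\alpha)$ for any choice of the $\gamma_\alpha$. Hence for each $n$ there is a finite set $\Phi_n\subset\Gamma$ with
\begin{equation}\label{eq:unif}
\sup_{\gamma_0\in\Gamma}\big|\E_{\gamma\in\Phi_n}c_E(\gamma\gamma_0)-L\big|<1/n.
\end{equation}
It follows that on any subgroup containing all the $\Phi_n$, every left invariant mean assigns the value $L$ to $c_E$.

Suppose now that $\Gamma$ is minimally almost periodic, and fix $\gamma\in\Gamma$ and $k,n\geq1$. There is a finitely generated subgroup containing $\gamma$, all of whose homomorphisms to $\mathrm U(k)$ send $\gamma$ to within $1/n$ of the identity. Otherwise, compactness of $\mathrm U(k)^\Gamma$ would produce a non-trivial homomorphism $\Gamma\to\mathrm U(k)$.

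Start from $\bigcup_n\Phi_n$ and adjoin such subgroups, for all $\gamma,k,n$, countably many times. We obtain a countable minimally almost periodic subgroup $\Gamma_0$ that contains every $\Phi_n$. The $\Gamma_0^3$-translates of $E$ generate a separable probability algebra, on which the action has a standard model. It therefore suffices to prove Theorem \ref{thm:main} for this system.

\section{Weak regularity}\label{app:reg}

We use the notation of Section \ref{sec:finite}.

\begin{lemma}\label{lem:reg}
Let $\eta,\theta>0$.
\begin{itemize}
\item[(a)] Let $f_i:G^V\to[0,1]$ be independent of $y_i$, for $i\in V$. There are $\F_e$-measurable maps $\xi_e:G^V\to[K]$, with $K\leq2^{4/\eta^2}$, such that $F_i=\E_\lambda(f_i\,|\,\xi_e:e\ni i)$ satisfies
\[
\Big|\E_\lambda(f_i-F_i)\prod_{e\ni i}\phi_e\Big|\leq\eta
\]
for all $i$ and all choices of the $\phi_e$.
\item[(b)] Let $b_1,\dots,b_N:G^2\to[0,1]$ satisfy $\sum_n\E b_n\leq6$. There is a partition $\Pc$ of $G$ into at most $4^{6/\theta^8}$ cells such that
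\[
\big\|\big(b_n-\E(b_n|\Pc\times\Pc)\big)h\big\|_\square\leq\theta
\]
for all $n$ and all $1$-bounded $\Pc\times\Pc$-measurable $h$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Start with constant maps. If the inequality fails for some $i$, then by multilinearity it fails with $\pm1$-valued $\phi_e$. Replace $\xi_e$ by $(\xi_e,\phi_e)$ for the three pairs $e\ni i$. This changes $F_i$ by more than $\eta$ in $L^2$, so $\sum_i\|F_i\|_2^2$ increases by more than $\eta^2$. The sum is at most $4$, so the process stops within $4/\eta^2$ steps.

(b) Start with the trivial partition. Suppose that the inequality fails for some $n$ and $h$. By \eqref{eq:inv}, the function $b_n-\E(b_n|\Pc\times\Pc)$ has correlation greater than $\theta^4$ with $h\cdot(u\otimes u')$ for some $\pm1$-valued $u,u'$. Refine $\Pc$ by the level sets of $u$ and $u'$. Then $h\cdot(u\otimes u')$ becomes measurable, so $\sum_n\|\E(b_n|\Pc\times\Pc)\|_2^2$ increases by more than $\theta^8$. The sum is at most $6$, so the process stops within $6/\theta^8$ steps.
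\end{proof}

\end{document}
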